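\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dkW}{d_{\mathrm K}(\law(W),\mathcal N(0,1))}
\newcommand{\hK}{\hat K}
\newcommand{\hF}{\hat F}
\newcommand{\hL}{\hat L}
\newcommand{\hKin}{\hat K^{\mathrm{in}}}
\newcommand{\hKout}{\hat K^{\mathrm{out}}}
\newcommand{\Kin}{K^{\mathrm{in}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enskip}

\title{\large\bf RANDOM KERNELS, LOCAL DEPENDENCE\\ AND BERRY--ESSEEN BOUNDS}
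\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We sharpen the general Berry--Esseen bound of Chen, R\"ollin and Xia. Under their hypotheses, one of their five error terms can be deleted, another can be replaced by a term that is typically of smaller order, and all constants decrease. For a large class of Stein kernels, no better bound in terms of the law of the kernel exists, apart from the constants. Our theorem can also use the joint law of the kernel and the statistic, and it then dispenses with higher moments. For sums with a dependency graph it gives a Kolmogorov bound in terms of mixed third moments over connected triples, without boundedness assumptions, maximal degree or logarithmic factor. For sums of indicators this is the Wasserstein bound of Barbour, Karo\'nski and Ruci\'nski. We give applications to random measures, sparse counts and random fields of infinite range.
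\end{abstract}

\section{Introduction}

In the method of \citet{Stein72}, the Wasserstein distance to the normal law is usually controlled by a Taylor expansion, for which third moments suffice. The Kolmogorov distance is harder, because the derivative of the solution of the Stein equation has a jump. One must show that the statistic is unlikely to be near the jump just when the perturbation supplied by the coupling is large. \citet{CS04} did this by concentration inequalities. \citet*{CRX} used a recursive inequality, going back to \citet{Raic03} and \citet{CR10}, to obtain a bound for any statistic satisfying a Stein identity with a random kernel, and applied it to Palm and Stein couplings. Two of their five error terms have no counterpart in the Wasserstein bound, and the optimal rate is reached only under moments of order higher than three.

For local dependence there has been recent progress. \citet*{CSZ} improved the dependence on the size of the neighborhoods under fourth moments. \citet{Janisch} then proved the optimal bound for dependency graphs in terms of the maximal degree, under moments of any order in $(2,3]$, settling conjectures of \citet{Raic03} and \citet{JL}. The Wasserstein bound of \citet*{BKR} is finer: it involves only mixed moments of connected triples, and it stays sharp for sparse counts, where bounds in terms of the maximal degree are uninformative. Kolmogorov versions have been obtained under boundedness \citep{Raic03}, with additional higher-order terms \citep{ER}, or for particular statistics \citep{PS}.

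We first prove a general result, Theorem~\ref{thm:main}, which bounds the Kolmogorov distance by the cost of an envelope for the tails of the kernel. Its simplest case improves Theorem~2.1 of \citet{CRX} term by term (Corollary~\ref{cor:crx}) and is optimal among bounds that use only the law of the kernel (Theorem~\ref{thm:opt}). In particular, the Wasserstein bound does not hold in the Kolmogorov distance for general kernels. In Section~\ref{sec:ld} we use the full strength of Theorem~\ref{thm:main} to show that a bound of Wasserstein type does hold under local dependence: if $W=\sum_iX_i$ is standardized, the $X_i$ are centered and $N_i$ are the closed neighborhoods in a dependency graph, then
\begin{equation}\label{eq:clean}
\dkW\le C\sum_i\E\Big\{\big(|X_i|+\E|X_i|\big)\Big(\sum_{j\in N_i}|X_j|\Big)^2\Big\}.
\end{equation}
A truncated form of \eqref{eq:clean} contains the theorem of \citet{Janisch}, up to the constant. Section~\ref{sec:rm} treats random measures, and Section~\ref{sec:app} gives applications. Throughout, $C$ denotes an absolute constant whose value may change.

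Two things are not achieved. The right side of \eqref{eq:clean} contains products of three first moments that are absent from the bound of \citet{BKR}; the two bounds are equivalent for sums of indicators, but we have not removed these products in general (Remark~\ref{re:bkr}). We also do not settle the optimal rate for the Ginibre--Voronoi tessellation, which \citet{CRX} left open.

\section{A General Theorem}

Let $\E W=0$ and $\Var W=1$. \citet{CRX} assume that there is an integrable random function $\hK(t)$ such that
\begin{equation}\label{eq:id}
\E\{Wf(W)\}=\E\int_{-\infty}^\infty f'(W+t)\hK(t)\,dt
\end{equation}
for all absolutely continuous $f$ for which the expectations exist. Write $\hK=\hKin+\hKout$, where $\hKin(t)=0$ for $|t|>1$, and put $\Kin(t)=\E\hKin(t)$ and $v(t)^2=\Var\hKin(t)$. Their Theorem~2.1 states that
\begin{equation}\label{eq:crx}
\dkW\le 2r_1+11r_2+5r_3+10r_4+7r_5,
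\end{equation}
where
\begin{gather*}
r_1=\E\Big|\int(\hKin-\Kin)\,dt\Big|,\qquad r_2=\int|t\Kin(t)|\,dt,\qquad r_3=\E\int|\hKout(t)|\,dt,\\
r_4=\int v(t)^2\,dt,\qquad r_5=\Big(\int|t|v(t)^2\,dt\Big)^{1/2}.
\end{gather*}

We allow $\hK$ to be any random signed measure on $\R$ with $\E|\hK|(\R)<\infty$, and define its \emph{tail function} by
\[
\hF(s)=\hK([s,\infty))-\hK(\R)\one[s\le0].
\]
Thus $\hF(s)$ is, up to sign, the mass of $\hK$ lying beyond $s$ as seen from the origin. Instead of assuming \eqref{eq:id}, we define, for a bounded random variable $\chi$, the \emph{defect}
\[
\Delta(\chi)=\sup_f\Big|\E\Big\{\chi\Big(Wf(W)-\int f'(W+t)\hK(dt)\Big)\Big\}\Big|,
\]
the supremum being over continuously differentiable $f$ with $|f|\le1$ and $|f'|\le1$. Under \eqref{eq:id} we have $\Delta(1)=0$.

The proof below uses the recursive inequality of \citet{Raic03}, as \citet{CRX} do. Smoothing by a uniform variable, combined with the bounded variation of the derivative of the Stein solution, also appears in \citet{Janisch}, and weighted Stein identities underlie the concentration inequalities of \citet{CS04} and \citet{CSZ}. The new step is to use weights that are bounded and that dominate the kernel itself. The error in the weighted normal approximation is then a small multiple of the quantity being estimated, and can be absorbed.

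\begin{thm}\label{thm:main}
Let $A\ge0$ be a random variable and $b\ge0$ a non-random measurable function. Let $\chi_k$ be finitely many random variables, possibly none, with $0\le\chi_k\le m_k$, where $m_k$ and $t_k$ are positive constants and $m=\sum_km_k<1/5$. Suppose that, almost surely,
\begin{equation}\label{eq:env}
|\hF(s)|\le A+b(s)+\sum_k\chi_k\one[|s|\le t_k]\qquad\text{for almost every }s\in\R.
\end{equation}
Then
\begin{equation}\label{eq:main}
\begin{split}
(1-5m)\,\dkW\le{}&1.2\,\Delta(1)+1.2\,\E|1-\hK(\R)|+2.4\,\E A\\
&+9\int b(s)\,ds+\sum_k\big(2t_k\E\chi_k+5\Delta(\chi_k)\big).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Let $d=\dkW$, which we may assume positive, and let $\epsilon=0.6d$. Put $V=W+\epsilon U$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent of all else. The density of $V$ at $y$ is
\begin{equation}\label{eq:dens}
\epsilon^{-1}\IP[|W-y|\le\epsilon/2]\le0.4+2d/\epsilon\le3.75.
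\end{equation}
Define
\[
H=\sup_y\E|\hF(y-V)|,\qquad D=\frac{\epsilon^2}{12}+\E|1-\hK(\R)|+2H.
\]
Both are finite, since $|\hF|\le|\hK|(\R)$.

Let $f_x$ be the bounded solution of $f'(w)-wf(w)=\one[w\le x]-\Phi(x)$. We have $|f_x|\le1$, and $wf_x(w)$ increases from $\Phi(x)-1$ to $\Phi(x)$; see \citet[Lemmas~2.2 and~2.3]{CGS}. Hence
\[
g_x(w)=wf_x(w)+\one[w<x]-\Phi(x)
\]
is a right-continuous version of $f_x'$, it satisfies $|g_x|\le1$, and its Stieltjes measure $\nu_x$ has total variation at most $2$. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int g_x(V+t)\hK(dt)=g_x(V)\hK(\R)+\int\hF(y-V)\,\nu_x(dy).
\end{equation}

Let $\chi$ be $1$ or one of the $\chi_k$, and let $c=1$ or $c=m_k$ accordingly. Then
\[
\E\{\chi(\one[V<x]-\Phi(x))\}=\E\{\chi g_x(V)\}-\E\{\chi Wf_x(V)\}-\epsilon\,\E\{\chi U(f_x(V)-f_x(W))\}.
\]
The last term is at most $c\epsilon^2/12$ in absolute value. The function $w\mapsto\E f_x(w+\epsilon U)$ is admissible in the definition of $\Delta$, so $\E\{\chi Wf_x(V)\}$ differs from $\E\{\chi\int g_x(V+t)\hK(dt)\}$ by at most $\Delta(\chi)$. With \eqref{eq:fub}, this gives
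\begin{equation}\label{eq:tilt}
\sup_x\big|\E\{\chi(\one[V<x]-\Phi(x))\}\big|\le\Delta(\chi)+cD.
\end{equation}
Taking $\chi=1$ and using $|V-W|\le\epsilon/2$, we get $d\le0.2\epsilon+\Delta(1)+D$, that is,
\begin{equation}\label{eq:dD}
0.88d\le\Delta(1)+D.
\end{equation}
Taking $\chi=\chi_k$ and $x=y\pm t_k$, we get
\begin{equation}\label{eq:win}
\E\{\chi_k\one[|y-V|\le t_k]\}\le0.8t_k\E\chi_k+2\Delta(\chi_k)+2m_kD.
\end{equation}

Since $y-V$ has a density conditionally on all variables other than $U$, the inequality \eqref{eq:env} holds almost surely at $s=y-V$. By \eqref{eq:dens} and \eqref{eq:win},
\[
H\le\E A+3.75\int b+\sum_k\big(0.8t_k\E\chi_k+2\Delta(\chi_k)\big)+2mD.
\]
As $\epsilon^2/12\le0.03d$, it follows that $(1-4m)D\le0.03d+Q$, where
\[
Q=\E|1-\hK(\R)|+2\,\E A+7.5\int b+\sum_k\big(1.6t_k\E\chi_k+4\Delta(\chi_k)\big).
\]
Together with \eqref{eq:dD}, this yields $(0.85-3.52m)d\le\Delta(1)+Q$. The left side is at least $0.85(1-5m)d$, and \eqref{eq:main} follows.
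\end{proof}

\begin{cor}\label{cor:crx}
Under the hypotheses of \eqref{eq:crx},
\[
\dkW\le1.2r_1+9r_2+4.8r_3+4.7r_*,\qquad r_*=\int_{|t|\le1}|t|^{1/2}v(t)\,dt\le\sqrt2\,r_5 .
\]
In particular, $\dkW\le1.2r_1+9r_2+4.8r_3+6.7r_5$.
\end{cor}

\begin{proof}
We may assume $r_*<\infty$. Taking $f(w)=w$ in \eqref{eq:id} gives $\E\hK(\R)=1$, so that $\E|1-\hK(\R)|\le r_1+2r_3$. Let $c(t)=v(t)(15|t|)^{-1/2}$. With the convention $0/0=0$,
\[
|\hK(t)|\le|\hKout(t)|+\frac{(\hKin(t)-\Kin(t))^2}{4c(t)}+|\Kin(t)|+c(t).
\]
Let $A$ be the integral over $\R$ of the first two terms on the right, and let $b(s)$ be the integral of the last two over $\{t:t/s\ge1\}$. Then \eqref{eq:env} holds with no $\chi_k$, and
\[
\E A=r_3+\frac{\sqrt{15}}4r_*,\qquad\int b=r_2+\frac{r_*}{\sqrt{15}}.
\]
Now apply Theorem~\ref{thm:main}. The bound on $r_*$ is the Cauchy--Schwarz inequality.
\end{proof}

\begin{re}
(1) For a standardized sum of $n$ bounded i.i.d.\ variables with the kernel used by \citet[Example~2.3]{CRX}, $v$ is bounded and vanishes outside an interval of length $O(n^{-1/2})$. So $r_*=O(n^{-3/4})$, whereas $r_4$ and $r_5$ are of order $n^{-1/2}$.

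(2) The results of \citet{CRX} on Palm and Stein couplings are obtained by estimating $r_1,\dots,r_5$ separately. Hence $r_4'$ can be deleted from their Theorem~3.1, $s_3$ from their Corollary~3.2, and $s_4$ from their Theorem~5.1. In their Ginibre--Voronoi bound, the factor $\ln\lambda$ comes from $r_4'$ alone; their estimates of the other terms contain at most $\sqrt{\ln\lambda}$.
\end{re}

We next check the optimality of Theorem~\ref{thm:main}. Without the $\chi_k$, the bound depends only on the law of the kernel. The following result shows that it is then attained, up to a constant, however the tails of the kernel are distributed over the different scales. We write $\delta_0$ for the Dirac measure at $0$.

\begin{thm}\label{thm:opt}
Let $\hL$ be any random measure on $(0,1]$ of total mass at most $1$. Let $\rho$ be the infimum of $\E A+\int_0^1b$ over all random variables $A\ge0$ and non-random $b\ge0$ such that, almost surely, $\hL([s,1])\le A+b(s)$ for almost every $s\in(0,1]$. Let $I$ be an independent Bernoulli variable with mean $1/40$, and let
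\[
\hK=\delta_0+I\big(\hL(\R)\delta_0-\hL\big).
\]
Then, on an extension of the probability space, there is a random variable $W$ with $\E W=0$, $\Var W=1$ and $\Delta(1)=0$ such that
\[
\rho/150\le\dkW\le9\rho.
\]
\end{thm}

\begin{proof}
We have $\hK(\R)=1$, $\hF(s)=-I\hL([s,1])$ for $s>0$, and $\hF(s)=0$ for $s\le0$. So the upper bound will follow from Theorem~\ref{thm:main}.

For $j\ge0$ let $L_j=\hL((2^{-j-1},2^{-j}])$. Using extra randomness, independent of $I$, choose an event $E_j$ of probability $2^{-j}$ and a number $q_j\ge0$ such that $L_j\ge q_j$ on $E_j$ and $L_j\le q_j$ off $E_j$. Since
\[
\hL([s,1])\le\sum_j(L_j-q_j)_++\sum_jq_j\one[s\le2^{-j}],
\]
we have $\rho\le\sum_j\E\{L_j\one_{E_j}\}$. Let $J$ be the largest $j$ for which $E_j$ occurs, which is finite almost surely, and let $T$ be conditionally uniform on $(2^{-J-2},2^{-J-1}]$. Then $T$ has density at most $4$ on $(0,\frac12]$, and $\E\hL((T,1])\ge\E\sum_{j\le J}L_j\ge\rho$. Define a signed measure $\nu$ by
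\[
\int g\,d\nu=\E\int\big(g(t-T)-g(-T)\big)\hL(dt).
\]
It is carried by $[-\frac12,1]$, has total mass $0$ and total variation at most $2$, and satisfies $\nu((0,\infty))\ge\rho$ and $\nu\ge-\law(-T)$.

Let $\theta=1/40$, let $\varphi$ be the standard normal density, and put
\[
p(w)=\varphi(w)\Big(c-\theta\int_{(-\infty,w]}\frac{u}{\varphi(u)}\,\nu(du)\Big),\qquad\mu(dw)=p(w)\,dw+\theta\nu(dw),
\]
with $c$ chosen so that $\int p=1$. The bracket oscillates by at most $2\theta/\varphi(1)<0.21$. So $p\ge0.79\varphi$, and in particular $p\ge8\theta$ on $[-\frac12,0]$. Therefore $\mu$ is a probability measure with $\mu\ge\theta\law(-T)$. Set $W=-T$ if $I=1$; otherwise sample $W$ independently from $(\mu-\theta\law(-T))/(1-\theta)$. Then $W$ has law $\mu$. Since $dp=-w\,\mu(dw)$, integration by parts gives, for Lipschitz $f$,
\begin{equation}\label{eq:zb}
\E\{Wf(W)\}=\int f'p\,dw.
\end{equation}
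Hence $\E W=0$ and $\Var W=1$. For continuous bounded $f'$, the right side equals $\int f'd\mu-\theta\int f'd\nu=\E\int f'(W+t)\hK(dt)$, so $\Delta(1)=0$.

Taking $f(w)=w_+$ in \eqref{eq:zb}, we find
\begin{equation}\label{eq:low}
\IP[W>0]-\int_0^\infty2w\,\IP[W>w]\,dw=\theta\nu((0,\infty))\ge\theta\rho.
\end{equation}
The left side would vanish if $W$ were standard normal. On $(1,\infty)$ the law of $W$ has density $c'\varphi$, where $|c'-1|(1-\Phi(1))\le d:=\dkW$. As $\int_1^\infty2w(1-\Phi(w))\,dw=\varphi(1)$, the left side of \eqref{eq:low} is at most $2d+d\varphi(1)/(1-\Phi(1))\le3.6d$. This gives the lower bound.
\end{proof}

\begin{re}
Let $0<u<1$, and let $\hL$ be the uniform distribution on $[u/2,u]$ with probability $u$ and zero otherwise. Then $\rho\ge u/2$, so the Kolmogorov distance is at least $u/300$, while $\hK(\R)=1$ and $\E\int|t||\hK|(dt)\le u^2$. The atom of $\hK$ plays no role here. Cut $\R$ into intervals of length $u^2$, and replace $\delta_0$ by the normalized restriction of $\E\{\hK(\{0\})\one[W\in\cdot\,]\}$ to the interval containing $W$, shifted by $-W$. This gives a kernel function satisfying \eqref{eq:id} with $r_1=r_3=0$ and $r_2\le3u^2$. So $r_*$ cannot be dropped from Corollary~\ref{cor:crx}.
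\end{re}

\section{Local Dependence}\label{sec:ld}

Let $X_i$ be finitely many centered, square-integrable random variables, and let $W=\sum_iX_i$ have variance $1$. Let $N_i$ be sets of indices such that $i\in N_i$, and $j\in N_i$ if and only if $i\in N_j$. We assume:
\begin{itemize}
\item[(LD)] for every set $J$ of at most three indices, $(X_i)_{i\in J}$ is independent of the family of all $X_j$ with $j\notin\bigcup_{i\in J}N_i$.
\end{itemize}
This holds if the $N_i$ are the closed neighborhoods in a dependency graph. Fix truncation levels $a_i\in[0,\infty]$, and put
\begin{gather*}
x_i=|X_i|\one[|X_i|\le a_i]+\E\{|X_i|\one[|X_i|\le a_i]\},\qquad S_i=\sum_{j\in N_i}x_j,\\
z_i=|X_i|\one[|X_i|>a_i]+\E\{|X_i|\one[|X_i|>a_i]\},\qquad T_i=\sum_{j\in N_i}(x_j+z_j).
\end{gather*}

\begin{thm}\label{thm:ld}
Under \textup{(LD)}, for every choice of the $a_i$,
\[
\dkW\le C\gamma,\qquad\gamma=\sum_i\E\{(x_iS_i+z_i)T_i\}.
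\]
In particular, \eqref{eq:clean} holds.
\end{thm}

\begin{re}\label{re:bkr}
For a dependency graph, the Wasserstein bound of \citet{BKR} is a constant times
\begin{equation}\label{eq:bkr}
\sum_i\sum_{j\in N_i}\sum_{k\in N_i\cup N_j}\big(\E|X_iX_jX_k|+\E|X_iX_j|\,\E|X_k|\big).
\end{equation}
On expanding the square in \eqref{eq:clean}, the only terms not occurring in \eqref{eq:bkr} are the products $\E|X_i|\,\E|X_j|\,\E|X_k|$ with $j,k\in N_i$ and $k\notin N_j$. They are dominated by a multiple of \eqref{eq:bkr} whenever $\E|X_iX_j|\ge c\,\E|X_i|\,\E|X_j|$ for $j\in N_i$. This is so, with $c=1/2$, if each $X_i$ is a multiple of a centered indicator, because then $|X_i|\ge\E|X_i|/2$.
\end{re}

\begin{re}\label{re:janisch}
If $|N_i|\le q$ for all $i$, take $a_i=1/q$. Then $S_i\le2$, and so
\[
\gamma\le\sum_i\E\{q^2x_i^3+6z_i+qz_i^2\}\le16q\sum_i\E\{X_i^2\min(1,q|X_i|)\}.
\]
This recovers Theorem~1 of \citet{Janisch}, up to the constant, and for $q=1$ the Berry--Esseen theorem under truncated third moments. His proof proceeds by induction on the number of summands and uses the bound $q$ in an essential way.
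\end{re}

\begin{re}\label{re:count}
The bound \eqref{eq:clean} extends to a countable index set if the sums over some increasing sequence of finite subsets converge to $W$ in $L^2$. Indeed, apply it to these sums, standardized, and use the lower semicontinuity of the Kolmogorov distance to $\mathcal N(0,1)$.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
For the last assertion, take $a_i=\infty$ and write $R_i=\sum_{j\in N_i}|X_j|$. Then $T_i=S_i=R_i+\E R_i$, and $\E\{x_iS_i^2\}\le6\,\E\{x_iR_i^2\}$ by Jensen's inequality.

For the main assertion, put
\[
y_i=x_i+z_i=|X_i|+\E|X_i|,\qquad e_i=\E\{y_iT_i\},\qquad G=\sum_i(x_iS_i+z_i)T_i.
\]
Thus $\E G=\gamma>0$ and $\E y_i\le2y_i$. Let $\kappa=1/25000$ and $\eta=\gamma/\kappa$. We may assume $2\eta\le\kappa$, as otherwise the claim is trivial. Sums over $i\sim j$ run over ordered pairs with $j\in N_i$, and $0/0=0$.

\step{The kernel.} We start from the expansion of \citet{BKR}. Let $c_{ij}=\E\{X_iX_j\}$, $Y_i=\sum_{k\in N_i}X_k$ and $Y_{ij}=\sum_{k\in N_i\cup N_j}X_k$, and define $\hK_0$ by
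\[
\int g\,d\hK_0=\sum_iX_i\int_{-Y_i}^0g(t)\,dt-\sum_{i\sim j}(X_iX_j-c_{ij})\,g(-Y_{ij}).
\]
Then $\hK_0(\R)=\sum_{i\sim j}c_{ij}=1$, and
\begin{equation}\label{eq:exp}
Wf(W)-\int f'(W+t)\hK_0(dt)=\sum_iX_if(W-Y_i)+\sum_{i\sim j}(X_iX_j-c_{ij})f'(W-Y_{ij}).
\end{equation}
Let $\hF_0$ and $\Delta_0$ be the tail function and defect of $\hK_0$. By (LD), each summand in \eqref{eq:exp} has mean zero, so $\Delta_0(1)=0$.

We apply Theorem~\ref{thm:main} to the convolution $\hK$ of $\hK_0$ with the uniform distribution on $[-\eta,\eta]$. Averaging an admissible $f$ over this distribution gives an admissible function within $\eta$ of $f$, and $\E|W|\le1$. Hence $\hK(\R)=1$,
\begin{equation}\label{eq:smooth}
\Delta(\chi)\le\Delta_0(\chi)+\eta\|\chi\|_\infty,\qquad|\hF(s)|\le\one[|s|\le\eta]+\frac1{2\eta}\int_{-\eta}^\eta|\hF_0(s-u)|\,du.
\end{equation}

\step{The tail function.} For $u\ge0$ let
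\[
M^+(u)=\sum_iy_iT_i\one[u\le T_i],\qquad M(u)=\sum_ix_iS_i\one[u\le S_i].
\]
Since $|Y_i|\le T_i$ and $|Y_{ij}|\le T_i+T_j$, symmetry gives
\[
|\hF_0(s)|\le\sum_{i\sim j}(2|X_iX_j|+|c_{ij}|)\one[|s|\le T_i+T_j]\le\sum_i(4y_iT_i+2e_i)\one[|s|\le2T_i].
\]
For every $u\ge0$,
\begin{equation}\label{eq:ei}
e_i\le\E\{y_iT_i\one[u\le T_i]\}+2uy_i.
\end{equation}
Using this with $u=|s|/2$, we obtain $|\hF_0(s)|\le8M^+(|s|/2)+2\,\E M^+(|s|/2)$. If $u\le T_i$, then $u/2\le S_i$ or $S_i\le T_i-S_i$. Therefore
\[
y_iT_i\one[u\le T_i]\le x_iS_i\one[u/2\le S_i]+2x_i(T_i-S_i)+z_iT_i.
\]
As $\sum_ix_i(T_i-S_i)=\sum_iz_iS_i\le G$, we conclude that
\begin{equation}\label{eq:Mplus}
M^+(u)\le M(u/2)+3G,
\end{equation}
and so
\begin{equation}\label{eq:F0}
|\hF_0(s)|\le8M(|s|/4)+2\,\E M(|s|/4)+24G+6\gamma.
\end{equation}
The last two terms will be put into $A$. The second will be put into $b$, at the cost $2\int\E M(|s|/4)\,ds\le16\gamma$. It remains to deal with the first.

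\step{Decomposition into scales.} Let $\mathcal R$ be the set of numbers $r=2^k\eta$, $k\ge1$, with $r\le\kappa$. Define
\begin{equation}\label{eq:L}
L_i=\sum_{j\in N_i}x_j\one[S_j\le S_i],\qquad\Theta_r=\sum_ix_iL_i^2\,\one[S_i\le r].
\end{equation}
By Lemma~\ref{lem:orient} below, and since the largest element of $\mathcal R$ exceeds $\kappa/2$,
\begin{equation}\label{eq:scales}
M(u)\le4M_0(u)+4\sum_{r\in\mathcal R}\zeta_r\one[u\le r]+8G/\kappa,
\end{equation}
where
\[
M_0(u)=\sum_i\frac{x_iL_i^2}{S_i}\one[u\le S_i\le\eta],\qquad\zeta_r=\sum_i\frac{x_iL_i^2}{S_i}\one[r/2<S_i\le r].
\]
Put $\beta_r=36r+6\gamma/r$ and $\omega_r=(2\Theta_r/r-\beta_r)_+$. Lemma~\ref{lem:del} below gives
\begin{equation}\label{eq:omega}
\E\omega_r\le2\gamma r\qquad\text{for }0<r\le1.
\end{equation}
The function $s\mapsto M_0(|s|/4)$ vanishes for $|s|>4\eta$ and has integral $8\Theta_\eta$. Hence
\begin{equation}\label{eq:small}
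\frac1{2\eta}\int_{-\eta}^\eta M_0(|s-u|/4)\,du\le\frac{4\Theta_\eta}\eta\one[|s|\le5\eta]\le2\beta_\eta\one[|s|\le5\eta]+2\omega_\eta.
\end{equation}

Let $\psi$ be the continuous function that equals $1$ on $[\frac12,1]$, vanishes outside $(\frac14,2)$ and is linear on the two remaining intervals. Put
\[
\psi_r(v)=r\psi(v/r),\qquad\xi_r=\sum_ix_i\psi_r(S_i),\qquad\chi_r=32\min(\xi_r,\beta_r).
\]
We have $\zeta_r\le\xi_r$ and $\zeta_r\le2\Theta_r/r$, so that $32\zeta_r\le\chi_r+32\omega_r$. Combining this with \eqref{eq:smooth} and \eqref{eq:F0}--\eqref{eq:small}, we obtain
\[
|\hF(s)|\le A+b(s)+\sum_{r\in\mathcal R}\chi_r\one[|s|\le5r],
\]
where
\begin{align*}
A&=(24+64/\kappa)G+6\gamma+64\omega_\eta+32\sum_{r\in\mathcal R}\omega_r,\\
b(s)&=\one[|s|\le\eta]+64\beta_\eta\one[|s|\le5\eta]+\frac1\eta\int_{-\eta}^\eta\E M(|s-u|/4)\,du.
\end{align*}
By \eqref{eq:omega}, and since $\eta\beta_\eta=36\eta^2+6\gamma$, we have $\E A+\int b\le C\gamma$. Moreover, with $m_r=32\beta_r$,
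\[
m=\sum_{r\in\mathcal R}m_r\le32(72\kappa+6\gamma/\eta)=2496\kappa<\tfrac1{10}.
\]
Finally, $\psi_r(v)\le r\one[r<4v]$ implies
\[
\sum_{r\in\mathcal R}r\,\E\chi_r\le C\sum_i\E\{x_iS_i^2\}\le C\gamma.
\]
In view of Theorem~\ref{thm:main} and \eqref{eq:smooth}, it only remains to prove that $\sum_r\Delta_0(\chi_r)\le C\gamma$.

\step{The defects.} For a set $J$ of indices, let $\xi_r^J$ and $\chi_r^J$ be computed like $\xi_r$ and $\chi_r$, but with $x_j$ replaced by $0$ for all $j\in J$. They are functions of $(X_j)_{j\notin J}$. We have $|\psi_r'|\le4$, and each $v$ lies in at most three of the intervals $(r/4,2r)$. Thus
\[
\sum_r\psi_r(v)\le8v,\qquad\sum_r|\psi_r(v)-\psi_r(v')|\le12|v-v'|,
\]
and consequently
\[
\sum_r|\xi_r-\xi_r^J|\le8\sum_{i\in J}x_iS_i+12\sum_{i\notin J}x_i\sum_{j\in J\cap N_i}x_j\le20\sum_{j\in J}x_jS_j.
\]
Also $\sum_r|\chi_r-\chi_r^J|\le m\le1$. With $P_i=\min(1,\sum_{j\in N_i}x_jS_j)$, it follows that
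\[
\sum_r|\chi_r-\chi_r^{N_i}|\le640P_i,\qquad\sum_r|\chi_r-\chi_r^{N_i\cup N_j}|\le640(P_i+P_j).
\]

Multiply \eqref{eq:exp} by $\chi_r$ and take expectations. By (LD), we may replace $\chi_r$ by $\chi_r-\chi_r^{N_i}$ in the $i$th term of the first sum, and by $\chi_r-\chi_r^{N_i\cup N_j}$ in the $(i,j)$th term of the second. Bounding $|f|$ and $|f'|$ by $1$ and summing over $r$, we get
\[
\sum_r\Delta_0(\chi_r)\le640\,\E\sum_i(y_i+2y_iT_i+2e_i)P_i.
\]
Now use $y_iT_i\le y_i+y_iT_i\one[1\le T_i]$, the inequality \eqref{eq:ei} with $u=1$, and $P_i\le1$. The last expectation is then at most $7\,\E\sum_iy_iP_i+4\,\E M^+(1)$. By the symmetry of the neighborhoods and by \eqref{eq:Mplus},
\[
\sum_iy_iP_i\le\sum_jx_jS_jT_j\le G,\qquad M^+(1)\le M(1/2)+3G\le5G.
\]
Hence $\sum_r\Delta_0(\chi_r)\le640\cdot27\gamma$, and the proof is complete.
\end{proof}

\subsection{Technical lemmas}

We keep the notation of the preceding proof, in particular \eqref{eq:L}. The first lemma is deterministic. It plays a role similar to that of the inequality for adjacent pairs in \citet[Section~3]{Janisch}, but involves no bound on the degrees.

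\begin{lma}\label{lem:orient}
For every $u\ge0$, we have $M(u)\le4\sum_ix_iL_i^2S_i^{-1}\one[u\le S_i]$.
\end{lma}

\begin{proof}
Write $M(u)=\sum_{i\sim j}x_ix_j\one[u\le S_i]$. The pairs with $S_j\le S_i$ contribute $\sum_ix_iL_i\one[u\le S_i]$. For the other pairs $\one[u\le S_i]\le\one[u\le S_j]$, so they contribute at most the same amount. By the Cauchy--Schwarz inequality,
\[
M(u)\le2\sum_ix_iL_i\one[u\le S_i]\le2M(u)^{1/2}\Big(\sum_i\frac{x_iL_i^2}{S_i}\one[u\le S_i]\Big)^{1/2}.\qedhere
\]
\end{proof}

The second lemma is an instance of the deletion method of \citet{JR}.

\begin{lma}\label{lem:del}
For $0<r\le1$, we have $\E(\Theta_r-18r^2-3\gamma)_+\le\gamma r^2$.
\end{lma}

\begin{proof}
Consider the triples $\tau=(j,i,k)$ with $j,k\in N_i$, and give $\tau$ the weight $x_\tau=x_jx_ix_k$. Then $\sum_\tau\E x_\tau\le\gamma$. Call $\tau$ \emph{light} if $S_i,S_j,S_k\le r$, and let $\Theta$ be the total weight of the light triples. Clearly $\Theta_r\le\Theta$. Call two triples \emph{adjacent} if an entry of one lies in the neighborhood of an entry of the other.

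The light triples having a given index $v$ in a given position have total weight at most $x_vr^2$. If $\tau$ is light, the sum of $x_v$ over the three neighborhoods of its entries is at most $3r$. So the light triples adjacent to a light $\tau$, itself included, have total weight at most $9r^3$. Choosing triples one at a time, we see that for every integer $p\ge1$,
\[
(\Theta-9pr^3)_+^{p+1}\le\sum x_{\tau_0}x_{\tau_1}\cdots x_{\tau_p},
\]
where the sum is over all sequences of pairwise non-adjacent triples, light or not. By (LD), the expectation of each product factorizes, so the right side has expectation at most $\gamma^{p+1}$. Since $(w-3\gamma)_+\le w_+^{p+1}/(3\gamma)^p$, we obtain
\[
\E(\Theta-9pr^3-3\gamma)_+\le3^{-p}\gamma.
\]
Take $p=\lceil1/r\rceil\le2/r$ and use $3^{-p}\le p^{-2}\le r^2$.
\end{proof}

\section{Random Measures}\label{sec:rm}

Let $\Xi$ be a random measure on a locally compact separable metric space $\Gamma$, with finite intensity measure $\Lambda$ and Palm measures $\Xi_\alpha$. Thus
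\begin{equation}\label{eq:palm}
\E\int_\Gamma h(\alpha,\Xi)\,\Xi(d\alpha)=\int_\Gamma\E h(\alpha,\Xi_\alpha)\,\Lambda(d\alpha)
\end{equation}
for measurable $h\ge0$; see \citet{Kall}. Write $|\Xi|=\Xi(\Gamma)$, assume $B^2=\Var|\Xi|\in(0,\infty)$, and put $W=(|\Xi|-\E|\Xi|)/B$.

Given a coupling of $\Xi$ with its Palm measures, \citet{CRX} use the kernel defined by
\[
\int g\,d\hK=\frac1B\int_\Gamma\int_0^{Y_\alpha/B}g(t)\,dt\,\Lambda(d\alpha),\qquad Y_\alpha=|\Xi_\alpha|-|\Xi|.
\]
For this kernel, \eqref{eq:palm} shows that every bounded functional $\chi$ satisfies
\[
\Delta(\chi(\Xi))\le\frac1B\int_\Gamma\E|\chi(\Xi_\alpha)-\chi(\Xi)|\,\Lambda(d\alpha).
\]
So every term of Theorem~\ref{thm:main} can be estimated from the same coupling. When the range of dependence is finite, only a third-moment term is needed.

\begin{thm}\label{thm:rm}
Suppose that $\E|\Xi|^3<\infty$ and that, for some $l\ge0$, the restrictions of $\Xi$ to any two Borel sets at distance greater than $l$ are independent. Let $N_\alpha$ be the closed ball of radius $l$ about $\alpha$. Then
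\[
\dkW\le\frac C{B^3}\int_\Gamma\E\big\{\Xi_\alpha(N_\alpha)^2+\Xi(N_\alpha)^2\big\}\,\Lambda(d\alpha).
\]
The constant does not depend on $\Gamma$ or $l$.
\end{thm}

\begin{proof}
Partition $\Gamma$ into countably many Borel sets $\Gamma_i$ of diameter at most $\epsilon$. Let $X_i=(\Xi(\Gamma_i)-\Lambda(\Gamma_i))/B$, and let $i$ and $j$ be neighbors if $\Gamma_i$ and $\Gamma_j$ are at distance at most $l$. This defines a dependency graph. With $\Xi^+=\Xi+\Lambda$, we have $B|X_i|\le\Xi^+(\Gamma_i)$ and $B\,\E|X_i|\le2\Xi^+(\Gamma_i)$. For $\alpha\in\Gamma_i$, all cells neighboring $\Gamma_i$ lie in the closed ball $N_\alpha^\epsilon$ of radius $l+2\epsilon$ about $\alpha$. By \eqref{eq:clean} and Remark~\ref{re:count},
\[
\dkW\le\frac C{B^3}\,\E\int_\Gamma\Xi^+(N_\alpha^\epsilon)^2\,\Xi^+(d\alpha).
\]
Letting $\epsilon\downarrow0$, we may replace $N_\alpha^\epsilon$ by $N_\alpha$, by dominated convergence. The claim now follows from $\Xi^+(N_\alpha)^2\le2\Xi(N_\alpha)^2+2\Lambda(N_\alpha)^2$, from $\Lambda(N_\alpha)^2\le\E\{\Xi(N_\alpha)^2\}$, and from \eqref{eq:palm}.
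\end{proof}

\begin{re}
For a completely random measure we may take $l=0$, and H\"older's inequality gives the bound $CB^{-3}\,\E\sum_\alpha\Xi(\{\alpha\})^3$. For the excursion random measure of an $l$-dependent process we have $\Xi(N_\alpha)\le2l$, and the bound is $Cl^2B^{-3}\E|\Xi|$. Thus, up to constants, the square-root terms in Theorems~4.1 and~4.4 of \citet{CRX} can be omitted, as can the fourth-moment assumption in the former.
\end{re}

\section{Applications}\label{sec:app}

\subsection{Sparse counts}

The following immediate consequence of \eqref{eq:clean} replaces the maximal degree by a conditional moment.

\begin{cor}\label{cor:sparse}
Under \textup{(LD)}, if $\E\{(\sum_{j\in N_i}|X_j|)^2\mid X_i\}\le Q^2$ almost surely for every $i$, then
\[
\dkW\le CQ^2\sum_i\E|X_i|.
\]
\end{cor}

To see the gain, let $W$ be the standardized number of triangles in the random graph $G(n,p)$ with $n^{-1}\le p\le n^{-1/2}$, two triangles being neighbors if they share an edge. The variance $\sigma^2$ of the count is of order $(np)^3$. Whether or not a given triangle is present, each of its edges lies in a binomial number of further triangles, with mean at most $np^2\le1$. So we can take $Q=C/\sigma$, and Corollary~\ref{cor:sparse} gives the optimal order $(np)^{-3/2}$. The maximal-degree bound in Remark~\ref{re:janisch} is of order $n$ here.

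For subgraph counts in $G(n,p)$ the Kolmogorov rate is due to \citet{PS}; see also \citet{ER}. Their arguments require estimates beyond those of \citet{BKR}. By Remark~\ref{re:bkr}, any estimate of \eqref{eq:bkr} for any sum of indicators with a dependency graph is now also a Kolmogorov bound.

\subsection{Random fields of infinite range}

Because \eqref{eq:clean} does not involve the maximal degree, it applies to multiscale decompositions, in which the degrees are unbounded. Let $(\varepsilon_u)_{u\in\mathbb Z^d}$ be independent random elements. Let $Q\subset\mathbb Z^d$ be finite, and let $\xi_z$, $z\in Q$, be centered random variables that are measurable functions of $(\varepsilon_u)$. For $n\ge0$, put
\[
\mathcal F_{z,n}=\sigma(\varepsilon_u:|u-z|_\infty<n),\qquad\theta_n=\max_{z\in Q}\|\xi_z-\E(\xi_z\mid\mathcal F_{z,n})\|_3,
\]
where $\mathcal F_{z,0}$ is trivial.

\begin{thm}\label{thm:field}
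Let $\sigma^2=\Var\sum_{z\in Q}\xi_z\in(0,\infty)$ and $W=\sigma^{-1}\sum_{z\in Q}\xi_z$. There is a constant $C_d$, depending only on $d$, such that
\[
\dkW\le C_d\Big(\theta_0+\sum_{n\ge1}n^{2d-1}\theta_n\Big)^3\frac{|Q|}{\sigma^3}.
\]
\end{thm}

\begin{re}
For $d=1$, the rate $|Q|^{-1/2}$ is known under weaker dependence conditions; see \citet{Jirak16,Jirak23}. For $d\ge2$, slower rates under conditions of this type were obtained by \citet{Giraudo}, and we know of no earlier bound of the optimal order under third moments and polynomial decay.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $n_0=0$ and $n_k=2^{k-1}$ for $k\ge1$, and put
\[
X_{z,k}=\sigma^{-1}\big(\E(\xi_z\mid\mathcal F_{z,n_{k+1}})-\E(\xi_z\mid\mathcal F_{z,n_k})\big),\qquad k\ge0.
\]
These variables sum to $W$ in $L^2$, and $\|X_{z,k}\|_3\le\theta_{n_k}/\sigma$. Since $X_{z,k}$ is $\mathcal F_{z,2^k}$-measurable, we get a dependency graph by joining $(z,k)$ and $(z',k')$ when $|z-z'|_\infty<2^k+2^{k'}$. For given $z$, $k$ and $k'$, there are at most $4^d2^{kd}2^{k'd}$ such $z'$. By \eqref{eq:clean}, Remark~\ref{re:count} and H\"older's inequality,
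\[
\dkW\le C\,16^d\,\frac{|Q|}{\sigma^3}\Big(\sum_k4^{kd}\theta_{n_k}\Big)\Big(\sum_k2^{kd}\theta_{n_k}\Big)^2.
\]
As $\theta_n\le2\theta_{n'}$ for $n\ge n'$, both sums are at most $C_d(\theta_0+\sum_nn^{2d-1}\theta_n)$.
\end{proof}

In stochastic geometry one takes $\varepsilon_u$ to be the restriction of a Poisson process to the unit cube at $u$, and $\xi_z$ the centered sum of the scores in the cube at $z$. Suppose that $\|\xi_z\|_p$ is bounded for some $p>3$, and that there are events $E_{z,n}$ such that $\xi_z\one_{E_{z,n}}$ is $\mathcal F_{z,n}$-measurable and $\IP[E_{z,n}^c]$ decays exponentially in $n$, uniformly in $z$. Then
\[
\theta_n\le2\max_z\|\xi_z\|_p\,\IP[E_{z,n}^c]^{1/3-1/p}
\]
also decays exponentially. If $\sigma^2$ is of order $|Q|$, Theorem~\ref{thm:field} gives the rate $|Q|^{-1/2}$. The bounds of this order in \citet*{LSY} assume moments of order greater than four for the scores.

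\end{document}
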